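# A short proof of the classification of complete toric threefolds homogeneous in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantsev and Shakhmatov classified the complete toric threefolds whose automorphism group has an open orbit with no divisor in its complement. They also determined when this orbit is the whole smooth locus. We give a short proof of their full theorem from textbook toric geometry. Presenting the class group by the indecomposable effective classes reduces the classification, torsion included, to the four solutions of $k+s+\ell=3$ in non-negative integers with $\ell<k$.

## 1. Introduction

We work over an algebraically closed field $K$ of characteristic zero. A variety $X$ is *homogeneous in codimension one* if $\operatorname{Aut}X$ has an open orbit whose complement has codimension at least two. It is *uniform* if $\operatorname{Aut}X$ is transitive on its smooth locus.

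We first define the varieties that occur, following [AS]. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$. For coprime $a,b\ge1$ and $d\ge2$, let $\mathbb P(a,a,b,b)[d]$ be the fake weighted projective space with ray generators
$$e_1,\quad -e_1+ad\,e_3,\quad e_2,\quad -e_2-bd\,e_3 .$$
For $1\le a\le b$ put
$$v_1=e_1,\quad v_2=-e_1-ae_3,\quad v_3=e_2,\quad v_4=-e_2-be_3,\quad v_5=e_3 .$$
The segments $\frac2a[v_1,v_2]$ and $\frac2b[v_3,v_4]$ have the common midpoint $-v_5$, so they are the diagonals of a parallelogram. The pyramid with this base and apex $v_5$ contains $0$ in its interior. The cones over its proper faces form the fan of $Y(a,b)$. Cutting the cone over the base along $\operatorname{cone}(v_1,v_2)$ gives $Y'(a,b)$, and cutting it along $\operatorname{cone}(v_3,v_4)$ gives $Y''(a,b)$.

We write $\mathbb P(\mathcal E)$ for the bundle of lines in a vector bundle $\mathcal E$.

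**Theorem** (Arzhantsev–Shakhmatov [AS, Theorem 1]).

**(a)** *Up to isomorphism, the complete toric threefolds that are homogeneous in codimension one are the following, each listed once:*

- $\mathbb P(1,1,a,b)$ *with* $1\le a<b$;
- $\mathbb P(a,a,b,b)$ *and* $\mathbb P(a,a,b,b)[d]$ *with* $1\le a\le b$, $\gcd(a,b)=1$, $d\ge2$;
- $\mathbb P^1\times\mathbb P(1,1,a)$ *with* $a\ge1$, *and* $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$;
- $Y(a,b)$ *and* $Y'(a,b)$ *with* $1\le a\le b$, *and* $Y''(a,b)$ *with* $1\le a<b$.

**(b)** *The non-uniform ones are exactly $\mathbb P(1,1,a,b)$ with $1<a<b$ and $\gcd(a,b)=1$, and $Y'(1,b)$ with $b\ge1$.*

**(c)** *The smooth non-uniform ones are exactly $Y'(1,b)\cong\mathbb P(\mathcal O_{\mathbb P^1}\oplus\mathcal O_{\mathbb P^1}\oplus\mathcal O_{\mathbb P^1}(b))$ with $b\ge1$.*

### Previous work

The only earlier proof I know is the one in [AS]. It classifies the configurations of divisor classes first over $\mathbb Q$, by Gale duality, then modulo torsion, and then with torsion [AS, §§2–4]. The last stage needs one argument to exclude torsion in ranks two and three, and separate treatments of the groups
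$$\mathbb Z\oplus\mathbb Z/d\qquad\text{and}\qquad\mathbb Z\oplus\mathbb Z/d_1\oplus\mathbb Z/d_2 .$$
A further argument normalizes the torsion coordinates. The open orbit is found from the orbit structure of root subgroups, and the fans are enumerated by an appeal to bunches of cones [BH].

The orbits of $\operatorname{Aut}X$ on a complete toric variety were described by Bazhov [B]. The Lemma in Section 3 reformulates his description of the open orbit (see also [AS, Theorem 5]). We prove it directly, using Demazure's root automorphisms [D] in the form given by Cox [C, §4].

Nill [N] grouped the Cox variables by degree and singled out the degrees containing no other monomials. These are the atoms used below. He also proved that in dimension $n$ at most $2n$ rays carry roots, with equality only for $(\mathbb P^1)^n$.

### What is new

The proof is new; the theorem is not. The main simplification is to present the class group by its atoms and never split off its torsion. One rank count, equation (1) below, then replaces all of [AS, §§2–4]. The fans are read off from four polytopes, and uniformity is decided by adding up ray generators of equal class.

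We use no result of [AS] and no structure theorem for $\operatorname{Aut}X$. The only inputs are the following standard facts.

## 2. Standard facts

Let $X$ be a complete toric variety with torus $T$, character lattice $M$ and fan $\Sigma$. Let $v_1,\dots,v_m$ be the primitive ray generators, $D_i$ the corresponding invariant prime divisors, and $w_i=[D_i]\in\operatorname{Cl}X$.

**(T1)** The $T$-orbit of a cone $\sigma\in\Sigma$ lies in $D_i$ if and only if $v_i\in\sigma$. It lies in the smooth locus if and only if $\sigma$ is *smooth*, that is, generated by part of a lattice basis [CLS, Theorem 3.2.6, Proposition 11.1.2].

**(T2)** The map $\eta\mapsto\sum_i\langle\eta,v_i\rangle D_i$ gives an exact sequence
$$0\to M\to\bigoplus_i\mathbb ZD_i\to\operatorname{Cl}X\to0 .$$
For a Weil divisor $E$, the space $H^0(X,\mathcal O(E))$ has a basis of functions $f$ such that $E+\operatorname{div}f$ runs once through the invariant effective divisors of class $[E]$ [CLS, Theorem 4.1.3, Proposition 4.3.3].

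**(T3)** Let $\widehat X\subset K^m$ be the set of points $\xi$ such that the $v_i$ with $\xi_i=0$ lie in a common cone of $\Sigma$. Let $H=\operatorname{Hom}(\operatorname{Cl}X,K^*)$ act on the $i$-th coordinate $x_i$ with weight $w_i$. There is a surjective categorical quotient $\pi\colon\widehat X\to X$ by $H$. It maps $(K^*)^m$ into $T$, and $\widehat X\cap\{x_i=0\}$ into $D_i$ [C, Theorem 2.1], [CLS, §5.1].

For these facts over a general $K$, see [ADHL, §2.1].

## 3. The open orbit

In this section $X$ has any dimension. By (T2), the effective classes form the monoid generated by the $w_i$. An *atom* is a nonzero effective class that is not a sum of two nonzero effective classes.

Since $\Sigma$ is complete, $\sum c_iv_i=0$ for some positive integers $c_i$. By (T2), the assignment $w_i\mapsto c_i$ defines a homomorphism
$$\delta\colon\operatorname{Cl}X\to\mathbb Z ,$$
which is positive on every $w_i$. Induction on $\delta$ shows that every effective class is a sum of atoms. Every atom $u$ is one of the $w_i$, and the invariant effective divisors of class $u$ are just the $D_i$ with $w_i=u$. We call $\{v_i: w_i=u\}$ the *block* of $u$.

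**Lemma.** *The open orbit of $\operatorname{Aut}X$ is the complement of*
$$Z=\bigcup_{u\text{ an atom}}\ \ \bigcap_{i:\,w_i=u}D_i .$$

*Proof.* We first show that $Z$ is invariant. Let $E$ be an effective divisor whose class $u$ is an atom and whose support misses a point $x$. By (T2), the constant $1$ is a linear combination of functions $f_i$ with $\operatorname{div}f_i=D_i-E$ and $w_i=u$. These functions are regular at $x$, so some $f_i(x)\ne0$, and then $x\notin D_i$. Thus $\bigcap_{w_i=u}D_i$ is the intersection of the supports of *all* effective divisors of class $u$. Automorphisms permute the atoms, so they preserve $Z$.

Since $T\subset X\setminus Z$, it remains to move every point of $X\setminus Z$ into $T$. Let $\mu=\prod_{j\ne i}x_j^{n_j}$ be a monomial of weight $w_i$. For $t\in K$, let $\varphi_t$ be the automorphism of $K^m$ that adds $t\mu$ to the $i$-th coordinate. It commutes with $H$. We claim that it preserves $\widehat X$.

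Take $\xi\in\widehat X$ and put $J=\{j:\xi_j=0\}$. We may assume that $i\notin J$ and $\mu(\xi)\ne0$, since otherwise $\varphi_t$ creates no new zero coordinate. By (T2) there is $\eta\in M$ with
$$\langle\eta,v_i\rangle=-1,\qquad\langle\eta,v_j\rangle=n_j\ge0\quad(j\ne i).$$
As $\mu(\xi)\ne0$, the form $\eta$ vanishes on $v=\sum_{j\in J}v_j$. By completeness, some cone $\tau\in\Sigma$ contains $v+\varepsilon v_i$ for arbitrarily small $\varepsilon>0$, and hence contains $v$. Since $\eta$ is negative on $v+\varepsilon v_i$, we have $v_i\in\tau$. Let $\sigma\in\Sigma$ contain all $v_j$ with $j\in J$. Its face $\sigma\cap\tau$ contains their sum $v$, so it contains each of them. Hence $\tau$ contains $v_j$ for all $j\in J\cup\{i\}$, which proves the claim. So $\varphi_t$ and its inverse $\varphi_{-t}$ descend to automorphisms of $X$.

Now let $x=\pi(\xi)\notin Z$. For each atom, choose a variable of that weight which is nonzero at $\xi$. If $\xi_i=0$, write $w_i$ as a sum of atoms. This gives a monomial $\mu$ of weight $w_i$ in the chosen variables. The corresponding $\varphi_1$ makes the $i$-th coordinate nonzero and changes no other. Repeating this moves $x$ into $T$. ∎

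The Lemma and (T1) give two criteria.

**(H)** *$X$ is homogeneous in codimension one if and only if every block has at least two elements.*

**(U)** *$X$ is non-uniform if and only if some block generates a smooth cone of $\Sigma$.*

For (U), note that $Z$ meets the smooth locus exactly when some block lies in a smooth cone of $\Sigma$. The block then generates a face of that cone.

## 4. Proof of the Theorem

### Step 1. The classes and the rays

Let $X$ be a complete toric threefold that is homogeneous in codimension one, and let $u_1,\dots,u_k$ be its atoms. By (H), the list $w_1,\dots,w_m$ consists of two copies of each atom and $s\ge0$ further entries. So $m=2k+s$.

The atoms generate $\operatorname{Cl}X$. Let $\ell$ be the rank of the lattice of relations among them. Then
$$k-\ell=\operatorname{rank}\operatorname{Cl}X=m-3=2k+s-3 .$$
This rank is positive because $\delta\ne0$. Therefore
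$$k+s+\ell=3,\qquad \ell<k. \tag{1}$$
There are four solutions.

If $\ell=0$, the atoms are a basis of $\operatorname{Cl}X$, and the $s$ further classes are nonzero non-negative integer combinations of them.

If $\ell=1$, then $k=2$, and a single relation $\alpha u_1=\beta u_2$ generates all relations. Applying $\delta$ shows that we may take $\alpha,\beta>0$. Then $\alpha,\beta\ge2$, because $u_1$ and $u_2$ are distinct atoms.

After renumbering, the possibilities are as follows.

| Type | $(k,s,\ell)$ | $w_1,\dots,w_m$ | Parameters |
|---|---|---|---|
| I | $(1,2,0)$ | $u_1,\ u_1,\ au_1,\ bu_1$ | $1\le a\le b$ |
| II | $(2,0,1)$ | $u_1,\ u_1,\ u_2,\ u_2$, where $\alpha u_1=\beta u_2$ | $2\le\alpha\le\beta$ |
| III | $(2,1,0)$ | $u_1,\ u_1,\ u_2,\ u_2,\ au_1+bu_2$ | $0\le a\le b$, $b\ge1$ |
| IV | $(3,0,0)$ | $u_1,\ u_1,\ u_2,\ u_2,\ u_3,\ u_3$ | none |

By (T2), $M$ is the lattice of relations among the $w_i$. In each type it has an evident basis, and the coordinates of $v_i$ are the coefficients of $D_i$ in the three basis elements.

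| Type | Basis of $M$ | $v_1,\dots,v_m$ |
|---|---|---|
| I | $D_1-D_2,\ \ D_3-aD_2,\ \ D_4-bD_2$ | $e_1,\ -e_1-ae_2-be_3,\ e_2,\ e_3$ |
| II | $D_1-D_2,\ \ D_3-D_4,\ \ \alpha D_2-\beta D_4$ | $e_1,\ -e_1+\alpha e_3,\ e_2,\ -e_2-\beta e_3$ |
| III | $D_1-D_2,\ \ D_3-D_4,\ \ D_5-aD_2-bD_4$ | $e_1,\ -e_1-ae_3,\ e_2,\ -e_2-be_3,\ e_3$ |
| IV | $D_1-D_2,\ \ D_3-D_4,\ \ D_5-D_6$ | $e_1,\ -e_1,\ e_2,\ -e_2,\ e_3,\ -e_3$ |

Conversely, by (T2), a complete toric threefold with these rays has the classes shown in the first table. Its atoms are the $u_j$ (in type II this uses $\alpha,\beta\ge2$). So it is homogeneous in codimension one by (H).

### Step 2. The fans

In each type, suitable positive multiples of the $v_i$ are the vertices of a polytope $P$ with $0$ in its interior.

| Type | $P$ | Minimal sets of vertices on no common facet |
|---|---|---|
| I, II | tetrahedron | $\{1,2,3,4\}$ |
| III, $a=0$ | triangular bipyramid | $\{1,2\},\ \{3,4,5\}$ |
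| III, $a\ge1$ | the pyramid of Section 1 | $\{1,2,5\},\ \{3,4,5\}$ |
| IV | octahedron | $\{1,2\},\ \{3,4\},\ \{5,6\}$ |

For each set in the last column, the corresponding $v_i$ satisfy a linear relation with positive coefficients. They therefore cannot lie in a strictly convex cone. So every cone of $\Sigma$ lies in the cone over a facet of $P$. Being complete, $\Sigma$ subdivides the fan over the faces of $P$ without adding rays. A triangular facet must stay whole, and the parallelogram either stays whole or is cut along one diagonal. We obtain exactly the following varieties.

- Type I gives $\mathbb P(1,1,a,b)$ with $1\le a<b$, and $\mathbb P(1,1,b,b)$ with $b\ge1$.
- In type II, write $(\alpha,\beta)=(ad,bd)$ with $d=\gcd(\alpha,\beta)$. For $d\ge2$ we get all the $\mathbb P(a,a,b,b)[d]$. For $d=1$ the $v_i$ generate $\mathbb Z^3$ and satisfy $b(v_1+v_2)+a(v_3+v_4)=0$, so we get $\mathbb P(a,a,b,b)$ with $a\ge2$.
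- Type III gives $\mathbb P^1\times\mathbb P(1,1,b)$ if $a=0$, and $Y(a,b)$, $Y'(a,b)$, $Y''(a,b)$ if $a\ge1$. Exchanging $e_1$ and $e_2$ shows that $Y''(a,a)\cong Y'(a,a)$.
- Type IV gives $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$.

This is the list in (a). Step 5 shows that it has no repetitions.

### Step 3. Uniformity

If a block generates a smooth cone, the sum of its vectors is primitive. The block sums are:

- in type I: $0$ if $a=b=1$; $-be_3$ if $a=1<b$; and $-ae_2-be_3$ if $a>1$;
- in type II: $\alpha e_3$ and $-\beta e_3$;
- in type III: both $0$ if $(a,b)=(0,1)$; otherwise $-ae_3$ and $-be_3$;
- in type IV: all $0$.

So a primitive sum occurs only in type I with $1<a<b$ and $\gcd(a,b)=1$, and in type III with $a=1$.

In both cases $\{v_1,v_2\}$ is a block. It is part of a lattice basis, since $v_1=e_1$ and $v_1+v_2$ is a primitive vector of $\mathbb Ze_2+\mathbb Ze_3$. It generates a cone of the fan for $\mathbb P(1,1,a,b)$ and $Y'(1,b)$, but not for $Y(1,b)$ or $Y''(1,b)$.

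The only other block with primitive sum is $\{v_3,v_4\}$ in type III with $a=b=1$. It generates a cone of the fan only for $Y''(1,1)\cong Y'(1,1)$. Part (b) now follows from (U).

### Step 4. Smoothness

For $b>1$ the variety $\mathbb P(1,1,a,b)$ is singular, since $\det(v_1,v_2,v_3)=b$. For $Y'(1,b)$ we have
$$\widehat X=\{(x_3,x_4)\ne0,\ (x_1,x_2,x_5)\ne0\},$$
and $(\lambda,t)\in H=(K^*)^2$ acts by
$$(x_1,\dots,x_5)\mapsto(\lambda x_1,\ \lambda x_2,\ tx_3,\ tx_4,\ \lambda t^bx_5).$$
The quotient by the second factor is the total space of $\mathcal O\oplus\mathcal O\oplus\mathcal O(b)$ over $\mathbb P^1$, with the zero section removed. The first factor scales the fibres. Hence $Y'(1,b)$ is the stated projective bundle, and in particular it is smooth. This proves (c).

### Step 5. No repetitions

Let $E$ be an effective divisor of class $w\ne0$. By (T2), $\dim H^0(X,\mathcal O(E))$ counts the expressions $w=\sum n_iw_i$ with integers $n_i\ge0$. Those with $\sum n_i=1$ count the occurrences of $w$ among the $w_i$. The others involve only classes with $\delta(w_i)<\delta(w)$. By induction on $\delta$, the multiset $\{w_1,\dots,w_m\}$ in $\operatorname{Cl}X$ depends only on the abstract variety $X$. The same then holds for the type and the parameters in Step 1.

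It remains to distinguish $Y(a,b)$, $Y'(a,b)$ and $Y''(a,b)$ for fixed $(a,b)$. By the Lemma, the complement of the open orbit is a point on $Y(a,b)$. It is the curve $D_1\cap D_2$ on $Y'(a,b)$, and the curve $D_3\cap D_4$ on $Y''(a,b)$.

The affine chart of $\operatorname{cone}(v_1,v_2)$ is the product of $K^*$ and the affine cone over the rational normal curve of degree $a$. So at a general point of $D_1\cap D_2$, the tangent space of $Y'(a,b)$ has dimension $a+2$. The corresponding dimension for $Y''(a,b)$ is $b+2$. Hence $Y'(a,b)\not\cong Y''(a,b)$ when $a<b$. This completes the proof of (a), and of the Theorem. ∎

**Remark.** In dimension $n$, equation (1) reads $k+s+\ell=n$ with $\ell<k$. For $n=2$ the solutions are $(1,1,0)$ and $(2,0,0)$, which give $\mathbb P(1,1,a)$ and $\mathbb P^1\times\mathbb P^1$. No block sum is primitive, so all these surfaces are uniform. This recovers [AS, Proposition 1].
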